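\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\title{\bf Edge domain walls in exchange-biased films of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of a soft ferromagnetic film in an in-plane exchange bias field, both in the reduced model of Lund, Muratov and Slastikov and in three-dimensional micromagnetics. For a periodic strip we prove that the minimizers are one-dimensional for every direction of the field, and that there are at most two of them. We then let the film occupy a large copy of an arbitrary Lipschitz domain. For every thickness and field strength, the minimizers converge near almost every boundary point to a one-dimensional edge wall, and the minimal energy is asymptotically the monodomain energy plus a boundary integral of the wall energy. This expansion is uniform over all field strengths and all bounded thicknesses, provided only that the sample is large compared with the wall width. In the thin film limit the wall energy is explicit and the edge traces converge strongly. The asymptotics known for rectangles aligned with the field, along one scaling curve, follow as a special case.
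\end{abstract}

\section{Introduction}

Patterned ferromagnetic layers are the building blocks of magnetic sensors and memory cells \cite{hubert}. Often such a layer is grown on an antiferromagnet, and the coupling at the interface acts like a uniform in-plane field, called the exchange bias \cite{nogues}. An unbounded layer simply aligns with this field. A finite layer pays for doing so, because the aligned state deposits magnetic charges wherever the field crosses the edge. The magnetization spreads these charges by turning towards the edge in a boundary layer, the \emph{edge domain wall}.

The mathematical study of film edges has mostly concerned small samples, in which the stray field reduces to a penalty on the normal component at the boundary \cite{carbou,ks,ik,mmns}. For large samples, one-dimensional edge walls in uniaxial materials were constructed in \cite{lms18}. The work closest to ours is that of Lund, Muratov and Slastikov \cite{lms}, who introduced a two-dimensional model of exchange-biased films. For a periodic strip \emph{normal to the field} they proved that there are at most three minimizers, all one-dimensional. They also found the asymptotics of the minimal energy and of the averaged edge trace for \emph{rectangles aligned with the field}. This was done along one curve in parameter space, on which the sample size is exponentially large in the inverse thickness.

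The goal of this paper is to remove these restrictions on the direction of the field, the shape of the sample and the parameters, and to do so for the three-dimensional energy as well. An edge of general shape meets the field at all angles, and its pieces interact through a long-range field. It is not evident that the wall should then be locally one-dimensional: charged walls in uniaxial films, for instance, form zigzags \cite{kshi}.

Our analysis starts from the strip. For every direction of the field we show that the minimizers are one-dimensional, and that the minimizer is unique unless the field is normal to the edge, see Theorem \ref{t:strip}. The same problem on a half-plane defines a wall energy $\sigma(n)$ per unit length of an edge with normal $n$. For a sample $RD$, with $D$ any bounded Lipschitz domain, we then prove that
\[
\min E = E(e) + R \int_{\partial D} \sigma(n) \dd \HH + \text{lower order terms},
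\]
where $e$ is the monodomain state. Theorem \ref{t:fixed} gives this for fixed thickness and field, together with convergence of the minimizers to the wall profile. Theorem \ref{t:thin} gives an explicit formula in the thin film limit. Theorem \ref{t:unif} shows that the expansion is uniform in the parameters.

Our proofs rest on one observation. If the stray field of a one-dimensional wall is frozen and treated as an applied field, the wall is still a global minimizer of the resulting local energy. This holds because the stray field has no component along the edge. The tangential magnetization is therefore a nonnegative supersolution of a Schr\"odinger equation, and the Hardy decomposition of Ignat, Nguyen, Slastikov and Zarnescu \cite{insz} applies (see also \cite{ss94,dms}). In a general domain we freeze the field of a configuration glued from one-dimensional walls. This is a form of Brown's duality \cite{brown}, also used in \cite{lms}. The remaining local problem is treated by blowing up at all boundary points and averaging, in the spirit of \cite{fm,ss12}. In the thin film limit we split the stray field energy according to length scales, which produces a boundary term as in \cite{carbou,ks}. We combine it with Modica's bound for boundary contact energies \cite{modica}.

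The paper is organized as follows. Sec.~\ref{s:model} describes the two models and Sec.~\ref{s:results} states the results. Theorems \ref{t:strip}, \ref{t:fixed}, \ref{t:thin} and \ref{t:unif} are proved in Secs.~\ref{s:strip}, \ref{s:fixed}, \ref{s:thin} and \ref{s:unif}, respectively.

\section{Model}
\label{s:model}

Lengths are measured in units of the exchange length. The parameters are the thickness $\delta>0$, the strength $h>0$ of the bias, and its direction $e\in\Sp^1$.

\subsection{Energy of a finite sample}

Let $\Omega\subset\R^2$ be the base of the film and $d(y):=\dist(y,\R^2\setminus\Omega)$. Fix $\eta\in C^\infty([0,\infty))$ with $\eta(0)=0$, $\eta'>0$ on $(0,1)$ and $\eta=1$ on $[1,\infty)$. The \emph{reduced model} of \cite{lms} uses the cutoff $\chi:=\eta(d/\delta)$ and assigns to $m\in H^1(\Omega;\Sp^1)$ the energy
\begin{equation}\label{Ered}
E(m)=\frac12\int_\Omega\big(|\nabla m|^2+h|m-e|^2\big)\dd y
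+\frac{\delta}{8\pi}\int_\Omega\int_\Omega\frac{\nabla\cdot(\chi m)(x)\,\nabla\cdot(\chi m)(y)}{|x-y|}\dd x\dd y .
\end{equation}
Our finite samples are $\Omega=RD$, where $D$ is a fixed bounded Lipschitz domain and $R>0$. We write $n$ for the inner unit normal. Given $n$, we choose a unit tangent $\tau$ with $e\cdot\tau\ge0$.

\subsection{Three-dimensional micromagnetics}

Let $I:=(0,\delta)$. The \emph{full model} assigns to $m\in H^1(\Omega\times I;\Sp^2)$, extended by zero, the energy per unit thickness
\begin{equation}\label{Efull}
E(m)=\frac1{2\delta}\int_{\Omega\times I}\big(|\nabla m|^2+h|m-e|^2\big)+\frac1{2\delta}\int_{\R^3}|\nabla u|^2,
\qquad \Delta u=\nabla\cdot m\ \text{ in }\R^3 .
\end{equation}
Here there is no smoothing of the edge, and we set $\chi:=1_\Omega$.

We treat both models at once by the following convention. \emph{In the full model, functions also depend on $z\in I$, the gradient includes $\partial_z$, and all integrals and norms over planar sets or intervals include the average over $z$.} We write $\Sp$ for the target sphere, and $\bar m$ for the in-plane part of the $z$-average of $m$. In the reduced model $\bar m=m$. Then in both cases $E=U+S$, where
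\[
U(m):=\frac12\int_\Omega\big(|\nabla m|^2+h|m-e|^2\big),\qquad S(m):=\frac12\int_\Omega\chi m\cdot T(\chi m).
\]
In the reduced model $T$ is the Fourier multiplier $\frac\delta2\,\xi\otimes\xi/|\xi|$. In the full model it is the Helmholtz projection $\nabla\Delta^{-1}\nabla\cdot$, restricted to fields on the slab $\R^2\times I$. Minimizers exist by the direct method.

We record the standard properties of $T$. Let $X:=H^1$ in the reduced model and $X:=L^2$ in the full one. The operator $T:X(\R^2)\to L^2(\R^2)$ is bounded, symmetric and nonnegative. Off the support of its argument it has a kernel bounded by $C\delta|x-y|^{-3}$, with $x,y\in\R^2$. This kernel is integrable at infinity, so $T$ extends by truncation to bounded fields $f\in X_{loc}$, and $Te=0$. Splitting $f$ into a near and a far part gives the first two properties below. The third is obtained by setting one Fourier variable to zero.
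\begin{enumerate}[(T1)]
\item $\|Tf\|_{L^2(B_1(x))}\le C_\delta(\|f\|_{X(B_2(x))}+\|f\|_\infty)$. If $|f|\le1$ and $f=e$ in $B_r(x)$, then $|Tf(x)|\le C\delta/r$.
\item If the $f_k$ are uniformly bounded and $f_k\to f$ in $X_{loc}$, then $Tf_k\to Tf$ in $L^2_{loc}$.
\item Write $y=s\tau+tn$ and let $f$ be independent of $s$. Then $Tf$ is independent of $s$, is orthogonal to $\tau$, and does not depend on $f\cdot\tau$. It equals $\frac\delta2\big[(-\partial_t^2)^{1/2}(f\cdot n)\big]n$ in the reduced model, and the Helmholtz projection in the $(t,z)$-plane in the full model. On such fields $T:X(\R)\to L^2(\R)$ is bounded, symmetric and nonnegative, and $\int_\R f\cdot Tf\dd t=0$ only if $\nabla\cdot f=0$.
\end{enumerate}

\subsection{Energy in a periodic setting}

Let $\Omega=\R\times(0,b)$, so that $n=e_2$ and $\tau=\pm e_1$. Let $\mathcal A^\#$ be the set of $\Sp$-valued maps on $\Omega$ that are $a$-periodic in $x_1$ and of class $H^1$ on bounded sets. The energy per period $E^\#$ is $U+S$ with the integrals taken over $(0,a)\times(0,b)$. In the reduced model this is the functional used in \cite{lms}. By Fourier series, $T$ is symmetric and nonnegative on periodic fields.

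For configurations independent of $s$ on $\{0<t<b\}$, the energy per unit length relative to the monodomain state is
\begin{equation}\label{J}
J(m):=\frac12\int_0^b\Big(|\nabla m|^2+h|m-e|^2+\chi(m-e)\cdot T\big(\chi(m+e)\big)\Big)\dd t .
\end{equation}
We minimize $J$ over $\Sp$-valued $m$ with $m-e\in H^1(0,b)$. Since $T(\chi e)\in L^2(0,b)$ by (T1), this also makes sense for $b=\infty$. We define the \emph{edge wall energy}
\begin{equation}\label{sigma}
\sigma_{\delta,h}(n):=\inf J\le0\qquad\text{for } b=\infty .
\end{equation}

\subsection{Thin film regime}

Exchange resists the bias over distances of order $h^{-1/2}$, and the field of a charged edge falls to the size of the bias at a distance of order $\delta/h$. The natural wall width and the natural scale of the wall energy are therefore
\begin{equation}\label{ellN}
\ell:=\delta+h^{-1/2}+\delta/h,\qquad N:=\delta\ln(1+\ell/\delta).
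\end{equation}
By the \emph{thin film regime} we mean any sequence of parameters with
\begin{equation}\label{thin}
\ell/\delta\to\infty,\qquad R/\ell\to\infty,\qquad N/\sqrt h\to\gamma\in[0,\infty].
\end{equation}
The scaling of \cite{lms} is the particular case in which $\lambda,\beta>0$ are fixed, $\eps\to0$, and
\begin{equation}\label{LMS}
R=\frac1\eps,\qquad \delta=\frac{\lambda}{|\ln\eps|},\qquad h=\frac{\beta}{L_\eps^2},\qquad L_\eps:=\frac{|\ln\eps|}{\ln|\ln\eps|}.
\end{equation}
There $N=(2\lambda+o(1))/L_\eps$ and $\gamma=2\lambda/\sqrt\beta$.

\section{Statement of results}
\label{s:results}

Unless stated otherwise, the results hold in both models and for every $e\in\Sp^1$. We begin with straight edges.

\begin{theorem}\label{t:strip}
Let $\delta,h>0$ and $b\in(0,\infty]$.
\begin{enumerate}[(i)]
\item $J$ has exactly one minimizer $m^*$ with $m^*\cdot\tau\ge0$, and either $m^*\cdot\tau>0$ a.e.\ or $m^*\cdot\tau\equiv0$. If $e\cdot\tau>0$, there is no other minimizer. If $e\cdot\tau=0$, the minimizers are $m^*$ and its reflection $m^*-2(m^*\cdot\tau)\tau$.
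\item If $b<\infty$, then for every $a>0$ and $m\in\mathcal A^\#$
\begin{equation}\label{stab}
E^\#(m)-E^\#(m^*)\ge\frac12\int_{(0,a)\times(0,b)}\Big(|\partial_1m|^2+h\,(e\cdot\tau)\,|m-m^*|^2\Big).
\end{equation}
The minimizers of $E^\#$ are exactly those of $J$. In particular, they are independent of $x_1$ and there are at most two of them.
\item In the reduced model with $b<\infty$ and $e=e_2$, let
\[
h_c:=\sup_{\|\varphi\|_{L^2(0,b)}=1}\int_0^b\big(W\varphi^2-|\varphi'|^2\big)\dd t\in(0,\infty),\qquad W:=\frac\delta2\chi\Big(-\frac{d^2}{dt^2}\Big)^{1/2}\chi .
\]
For $h\ge h_c$ the monodomain state is the only minimizer. For $h<h_c$ there are exactly two minimizers.
\end{enumerate}
\end{theorem}

The reduced model with $e=e_2$ is the setting of \cite[Theorem 3.1]{lms}, where the number of minimizers is bounded by three. It was noted there that the monodomain state is a local minimizer for $h>h_c$; by (iii) it is then the global one. The threshold $h_c$ corresponds to the edge saturation field computed numerically in \cite{mm}.

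\begin{rmk}
An oblique edge never saturates: $\sigma_{\delta,h}(n)<0$ whenever $0<|e\cdot n|<1$. Otherwise $e$ would minimize $J$, and \eqref{EL} below would force $\chi T(\chi e)$ to be parallel to $e$. But this field is orthogonal to $\tau$, and its normal component behaves like $\delta(e\cdot n)/(2\pi t)$ for large $t$.
\end{rmk}

We turn to finite samples. For $x\in\partial D$, let $\mathcal M_x$ be the set of minimizers of $J$ with $b=\infty$ and $n=n(x)$. We regard them as maps on the half-plane $\mathbb H_x:=\{y\cdot n(x)>0\}$.

\begin{theorem}\label{t:fixed}
Let $D$ be a bounded Lipschitz domain, $\Omega=RD$, and let $\delta,h>0$ be fixed. Then
\begin{equation}\label{fixedlim}
\lim_{R\to\infty}\frac{\min E-E(e)}R=\int_{\partial D}\sigma_{\delta,h}(n)\dd\HH .
\end{equation}
Moreover, suppose that $E(m_R)\le\min E+o(R)$. Then every sequence $R\to\infty$ has a subsequence along which, for a.e.\ $x\in\partial D$ and every open $K\Subset\mathbb H_x$,
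\begin{equation}\label{profile}
\min_{m\in\mathcal M_x}\|m_R(Rx+\cdot)-m\|_{H^1(K)}\to0 .
\end{equation}
\end{theorem}

In the thin film regime the problem becomes algebraic. For $\mu\in\R^2$ with $|\mu|\le1$ and $0<\gamma\le\infty$, set
\begin{equation}\label{Fgamma}
\Psi(\mu):=4\bigg(1-\sqrt{\frac{1+\mu\cdot e}2}\bigg),\qquad
F_\gamma(\mu,n):=\frac{\Psi(\mu)}\gamma+\frac{(\mu\cdot n)^2-(e\cdot n)^2}{4\pi}.
\end{equation}
Let $f_\gamma(n):=\min_{|\mu|\le1}F_\gamma(\mu,n)$, and let $f_0:=0$.

The function $\Psi$ is convex and strictly decreasing in $\mu\cdot e$. Hence, for prescribed $q=\mu\cdot n$, the vector $\mu=qn+\sqrt{1-q^2}\,\tau$ is optimal. It is the only optimal one if $\gamma<\infty$ and $e\cdot\tau>0$. For this vector $\mu\cdot e$ is concave in $q$, so $F_\gamma$ is strictly convex in $q\in[-1,1]$. We denote its unique minimizer by $q_n$ and put $\mu_n:=q_nn+\sqrt{1-q_n^2}\,\tau\in\Sp^1$.

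\begin{theorem}\label{t:thin}
Let $D$ be a bounded Lipschitz domain and $\Omega=RD$. Under \eqref{thin},
\begin{equation}\label{thinlim}
\frac{\min E-E(e)}{RN}\to\int_{\partial D}f_\gamma(n)\dd\HH .
\end{equation}
If $0<\gamma<\infty$ and $E(m)\le\min E+o(RN)$, then the traces satisfy $\bar m(R\,\cdot)\cdot n\to q_n$ in $L^2(\partial D)$, and $\bar m(R\,\cdot)\to\mu_n$ in $L^2(\{x\in\partial D:n(x)\ne\pm e\})$.
\end{theorem}

If the boundary is piecewise smooth, the monodomain energy can be expanded as well.

\begin{corollary}\label{c:lms}
Let $D$ be a bounded Lipschitz domain whose boundary is piecewise $C^{1,\alpha}$ for some $\alpha>0$. Under \eqref{LMS},
\[
L_\eps\Big(\eps\min E-\frac\lambda{4\pi}\int_{\partial D}(e\cdot n)^2\dd\HH\Big)\to
\int_{\partial D}\min_{\mu\in\Sp^1}\Big[\sqrt\beta\,\Psi(\mu)+\frac\lambda{4\pi}\big(2(\mu\cdot n)^2-(e\cdot n)^2\big)\Big]\dd\HH .
\]
\end{corollary}

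For the reduced model, $D=(0,a)\times(0,b)$ and $e=e_2$, this is the energy expansion of \cite[Theorem 3.4]{lms}. Even in that case Theorem \ref{t:thin} says more, since it gives strong convergence of the normal trace and not only convergence of its average.

Our last theorem unites the two asymptotic results. It assumes no relation between $\delta$, $h$ and $R$, except that the sample is much larger than the wall.

\begin{theorem}\label{t:unif}
Let $D$ be a bounded Lipschitz domain, $\Omega=RD$ and $\delta_0>0$. Then
\[
\min E=E(e)+R\int_{\partial D}\sigma_{\delta,h}(n)\dd\HH+o(RN)\qquad\text{as }R/\ell\to\infty,
\]
uniformly in $\delta\in(0,\delta_0]$ and $h\in(0,\infty)$.
\end{theorem}

We do not obtain a rate for the remainder. The bound $\delta\le\delta_0$ serves only to exclude the thick film limit $\delta\to\infty$ with $h$ of order one, in which we do not prove uniformity.

\section{Proof of Theorem \ref{t:strip}}
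\label{s:strip}

Unless indicated otherwise, integrals in this section are over $(0,b)$. Let $Y:=H^1(0,b)\cap L^\infty(0,b)$. With $w=m-e$ we have
\[
J(m)=\frac12\int\big(|\nabla w|^2+h|w|^2+\chi w\cdot T(\chi w)\big)+\int\chi w\cdot T(\chi e).
\]
The first integral is the square of an equivalent Hilbert norm on $H^1$, the second is a bounded linear functional, and the constraint is weakly closed. Hence every minimizing sequence has a subsequence that converges strongly to a minimizer. By (T3) and $e\cdot\tau\ge0$, replacing $m\cdot\tau$ with its absolute value does not increase $J$. We may thus fix a minimizer $m^*$ with $p:=m^*\cdot\tau\ge0$.

Let $g:=T(\chi m^*)\in L^2$. Differentiating $J\big((m^*+\eps\varphi)/|m^*+\eps\varphi|\big)$ at $\eps=0$ gives
\begin{equation}\label{EL}
\int\Big(\nabla m^*:\nabla\varphi+\big(h(m^*-e)+\chi g\big)\cdot\varphi\Big)=\int(h-V)\,m^*\cdot\varphi
\end{equation}
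for all vector fields $\varphi$ with components in $Y$. Here
\[
h-V:=|\nabla m^*|^2+\tfrac h2|m^*-e|^2+\chi g\cdot m^*\in L^1+L^2 .
\]
We introduce the \emph{frozen field energy} and a quadratic form, which is continuous on $Y$:
\[
\Phi(m):=\frac12\int\Big(|\nabla m|^2+h\big|m-e+h^{-1}\chi g\big|^2\Big),\qquad Q(\varphi):=\int\big(|\nabla\varphi|^2+V|\varphi|^2\big).
\]
Let $m$ be admissible and $v:=m-m^*$. Expand the squares, use \eqref{EL} with $\varphi=v$, and note that $m^*\cdot v=-\frac12|v|^2$. This gives the exact identities
\begin{equation}\label{ident}
\Phi(m)-\Phi(m^*)=\frac12Q(v),\qquad J(m)-J(m^*)=\frac12Q(v)+\frac12\int\chi v\cdot T(\chi v).
\end{equation}
They hold for any admissible solution $m^*$ of \eqref{EL}.

The next lemma combines the Hardy decomposition with the logarithmic proof of the strong maximum principle, as in \cite{bp}. It needs no regularity of $m^*$.

\begin{lemma}\label{l:pos}
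Let $c\ge0$. Let $q\ge0$, $q\not\equiv0$, be bounded with $\nabla q\in L^2$, and suppose that
\begin{equation}\label{super}
\int\big(\nabla q\cdot\nabla\varphi+Vq\varphi\big)=c\int\varphi\qquad\text{for all }\varphi\in Y\cap L^1 .
\end{equation}
Then $q>0$ a.e., and $Q(\varphi)\ge c\int\varphi^2/q$ for all $\varphi\in Y$.
\end{lemma}

\begin{proof}
Testing \eqref{super} with $\varphi^2/(q+\eps)$ yields
\[
\int\big|\nabla\varphi-\varphi\nabla\ln(q+\eps)\big|^2+c\int\frac{\varphi^2}{q+\eps}=\int\Big(|\nabla\varphi|^2+V\frac q{q+\eps}\varphi^2\Big).
\]
Take $\varphi=1$ on $\{t<t_0\}$. Then $\nabla\ln(1+q/\eps)$ is bounded in $L^2(\{t<t_0\})$ as $\eps\to0$. If $q$ vanished on a set of positive measure, Poincar\'e's inequality would bound $\ln(1+q/\eps)$ in the same space for all large $t_0$, forcing $q\equiv0$. So $q>0$ a.e., and the inequality follows as $\eps\to0$.
\end{proof}

\begin{lemma}\label{l:Q}
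We have $Q(\varphi)\ge h(e\cdot\tau)\int\varphi^2$ for all $\varphi\in Y$. The set $\{\varphi\in Y:Q(\varphi)=0\}$ is either trivial or spanned by a function $\psi$ with $\psi>0$ a.e. In particular, $m^*$ minimizes $\Phi$.
\end{lemma}

\begin{proof}
Since $g\cdot\tau=0$, the $\tau$-component of \eqref{EL} says that $q=p$ solves \eqref{super} with $c=h\,e\cdot\tau$. If $p\not\equiv0$, the inequality follows from Lemma \ref{l:pos} and $p\le1$.

If $p\equiv0$, then $e\cdot\tau=0$. For $\varphi\in Y$ and small $\eps$, the map $m_\eps:=\sqrt{1-\eps^2\varphi^2}\,m^*+\eps\varphi\tau$ is admissible, and $m_\eps-m^*=\eps\varphi\tau+O(\eps^2)$ in $Y$. By \eqref{ident} and (T3),
\[
0\le J(m_\eps)-J(m^*)=\tfrac12\eps^2Q(\varphi)+o(\eps^2),
\]
so $Q\ge0$ in this case too.

As $Q\ge0$, its zero set is a linear space whose elements solve \eqref{super} with $c=0$. Together with $\varphi$ it contains $|\varphi|$, hence also the positive and negative parts of $\varphi$. By Lemma \ref{l:pos}, every nonzero element therefore has a strict sign. Two independent elements would have a nontrivial combination with zero mean on $(0,\min\{1,b\})$, which is impossible. The last claim follows from \eqref{ident}.
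\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strip}]
(i) The alternative for $p$ follows from Lemma \ref{l:pos}. Let $m\ne m^*$ be another minimizer and $v=m-m^*$. Both terms on the right of the second identity in \eqref{ident} must vanish. By Lemma \ref{l:Q} this forces $e\cdot\tau=0$ and $v=\psi c$ for a constant vector $c\neq0$. By (T3), $\nabla\cdot(\chi v)=0$. Thus the derivative of $\chi\psi$, extended by zero, vanishes in the direction $c-(c\cdot\tau)\tau$. Since $0\ne\chi\psi\in L^2$, it follows that $c$ is parallel to $\tau$. Now $|m|=|m^*|$ gives $(m\cdot\tau)^2=p^2$, while $m\cdot\tau\ne p$ a.e. Hence $m\cdot\tau=-p<0$, and $m$ is the reflection of $m^*$. Conversely, reflection preserves $J$ when $e\cdot\tau=0$.

(ii) Let $m\in\mathcal A^\#$ and $v=m-m^*$. We expand $S$ around $m^*$, whose field $g$ does not depend on $x_1$, and apply the first identity in \eqref{ident} for a.e.\ $x_1$:
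\[
E^\#(m)-E^\#(m^*)=\frac12\int_0^aQ\big(v(x_1,\cdot)\big)\dd x_1+\frac12\int_{(0,a)\times(0,b)}\Big(|\partial_1m|^2+\chi v\cdot T(\chi v)\Big).
\]
Lemma \ref{l:Q} and $T\ge0$ give \eqref{stab}. So minimizers are independent of $x_1$, and for such maps $E^\#=E^\#(e)+aJ$.

(iii) We have $h_c<\infty$ because $W\in L^2$, and $h_c>0$ because $\int W>0$. The constant $e$ solves \eqref{EL} with $V=h-W$. If $h\ge h_c$, the associated form $Q$ is nonnegative. Then $e$ is a minimizer by \eqref{ident}, and the only one by (i). If $h<h_c$, then $e$ is not a minimizer by Lemma \ref{l:Q}, and neither is $-e$, since $J(-e)>0$. These are the only continuous maps with $m\cdot\tau\equiv0$. Hence $p>0$, and (i) gives exactly two minimizers.
\end{proof}

We shall also need the dependence of the wall on the direction of the edge.

\begin{lemma}\label{l:meas}
For $b=\infty$, the map $n\mapsto m^*-e\in H^1(0,\infty)$ is bounded and Borel measurable, and so is $n\mapsto\sigma_{\delta,h}(n)$.
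\end{lemma}

\begin{proof}
Boundedness follows from $J(m^*)\le0$. In the frame $(n,\tau)$ the problem depends only on the angle $\phi\in[0,\pi]$ with $e=\cos\phi\,n+\sin\phi\,\tau$. After rotating the values of $m$ by $-\phi$, the admissible class no longer depends on $\phi$, and $J$ is continuous in $\phi$ uniformly on bounded sets. If $\phi_k\to\phi$, the corresponding minimizers therefore form a minimizing sequence for $\phi$. By compactness of minimizing sequences and Theorem \ref{t:strip}(i), they converge strongly to the minimizer with $m^*\cdot\tau\ge0$. So in this frame $m^*$ and $J(m^*)$ are continuous in $\phi$.
\end{proof}

\section{Proof of Theorem \ref{t:fixed}}
\label{s:fixed}

We use the following standard facts on Lipschitz domains. There is $C=C(D)$ such that for all $R,r>0$ and $y\in\R^2$,
\begin{equation}\label{ahl}
|\{0<d<r\}|\le CRr,\qquad \HH(\partial\Omega\cap B_r(y))\le Cr .
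\end{equation}
Also, $\HH(\partial\Omega\cap B_r(y))\ge r/C$ if $y\in\partial\Omega$ and $r\le R$.

Call $x\in\partial D$ \emph{regular} if it is a Lebesgue point of the derivative of a local Lipschitz graph representing $\partial D$. Almost every point is regular. At a regular point we write $y=s\tau(x)+tn(x)$. As $R\to\infty$, the length measure on $\partial\Omega-Rx$ converges weakly to that on $\{t=0\}$, and $d(Rx+y)\to\max\{t,0\}$ locally uniformly. Since $|\nabla d|=1_\Omega$ a.e., the latter convergence also holds in $H^1_{loc}(\R^2)$.

To distribute bulk integrals over the boundary points, we set
\[
\nu_R(y):=\int_{\partial\Omega}\exp(-|y-y'|^2)\dd\HH(y'),\qquad \omega_{R,x}(y):=\frac{\exp(-|y|^2)}{\nu_R(Rx+y)} .
\]
By Fubini's theorem, every nonnegative or integrable function $H$ on $\Omega$, extended by zero, satisfies
\begin{equation}\label{unfold}
\frac1R\int_\Omega H=\int_{\partial D}\int_{\R^2}H(Rx+y)\,\omega_{R,x}(y)\dd y\dd\HH(x).
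\end{equation}
At a regular point, the convergence of the length measures and \eqref{ahl} give $\nu_R(Rx+y)\to\sqrt\pi\exp(-t^2)$. Therefore
\begin{equation}\label{weight}
\omega_{R,x}(y)\to\pi^{-1/2}\exp(-s^2)\qquad\text{locally uniformly}.
\end{equation}
The limit weight has total mass one in $s$ and does not depend on $t$.

\begin{lemma}\label{l:unfold}
Let $H_R$ be functions on $\Omega=RD$, extended by zero. Suppose that for some $C$ independent of $R$ we have $\int_{B_1(y)}|H_R|\le C$ for all $y$, and $|H_R|\le Cd^{-2}$ on $\{d\ge C\}$. Suppose also that $H_R(Rx+y)\to H_x(t)$ in $L^1_{loc}(\R^2)$ for a.e.\ $x\in\partial D$. Then
\[
\frac1R\int_\Omega H_R\to\int_{\partial D}\int_0^\infty H_x(t)\dd t\dd\HH(x).
\]
\end{lemma}

\begin{proof}
By \eqref{ahl}, the set $\{d>t_0\}$ contributes $O(1/t_0)$ to the left side, and $\{t>t_0\}$ contributes $O(1/t_0)$ to the right side. On $\{0<d<t_0\}$ the lower bound for the boundary measure gives $\nu_R\ge c(t_0)>0$ for $R\ge1$. Apply \eqref{unfold} to $H_R1_{\{d<t_0\}}$. The inner integral is then uniformly bounded, and by \eqref{weight} it converges to $\int_0^{t_0}H_x\dd t$ for a.e.\ $x$. We conclude by dominated convergence, and then let $t_0\to\infty$.
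\end{proof}

Let $m_x^*$, $g_x$, $J_x$, $\Phi_x$ denote the objects of Sec.~\ref{s:strip} for $b=\infty$ and $n=n(x)$. The next lemma glues the walls $m_x^*$ into one configuration, while keeping control of its stray field.

\begin{lemma}\label{l:test}
There are $m_R^\sharp\in H^1(\Omega;\Sp)$ with the following properties. Let $g_R:=T(\chi m_R^\sharp)$ and
\[
\Phi_R(m):=\frac12\int_\Omega\Big(|\nabla m|^2+h\big|m-e+h^{-1}\chi g_R\big|^2\Big).
\]
Then, as $R\to\infty$,
\begin{equation}\label{test1}
\frac{E(m_R^\sharp)-E(e)}R\to\int_{\partial D}J_x(m_x^*)\dd\HH,\qquad \frac{\Phi_R(m_R^\sharp)}R\to\int_{\partial D}\Phi_x(m_x^*)\dd\HH,
\end{equation}
and for every $\rho>0$
\begin{equation}\label{test2}
\int_{\partial D}\Big(\|(\chi m_R^\sharp)(Rx+\cdot)-\chi m_x^*\|_{L^2(B_\rho)}^2+\|g_R(Rx+\cdot)-g_x\|_{L^2(B_\rho)}^2\Big)\dd\HH(x)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Smooth families of profiles.} Let $\eps>0$. By Lemma \ref{l:meas} and Lusin's theorem, there are finitely many disjoint compact sets $K_j\subset\partial D$ that cover $\partial D$ up to measure $\eps$, and points $x_j$ such that $\|m_x^*-m_{x_j}^*\|_{H^1}<\eps$ for $x\in K_j$. Choose smooth cutoffs $0\le\vartheta_j\le1$ on $\R^2$ with disjoint compact supports and $\vartheta_j=1$ on $K_j$.

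Both $e$ and the values of $m_{x_j}^*$ lie in the hemisphere $\{\mu\cdot\tau(x_j)\ge0\}$. Let $\Pi_j$ be the inverse of the stereographic projection of $\Sp$ from $-\tau(x_j)$. Then $e=\Pi_j(\zeta_j^0)$ and $m_{x_j}^*=\Pi_j(\zeta_j^0+\zeta_j)$, with $\|\zeta_j\|_{H^1}\le C$. Approximate $\zeta_j$ in $H^1$ by a function $\tilde\zeta_j$ that is smooth up to the boundary and vanishes for large $t$. For $x\in\R^2$ define
\[
P(x,\cdot):=\Pi_j\big(\zeta_j^0+\vartheta_j(x)\tilde\zeta_j\big)\quad\text{if }x\in\operatorname{supp}\vartheta_j,\qquad P(x,\cdot):=e\quad\text{otherwise}.
\]
The map $P$ is smooth, $\Sp$-valued and equal to $e$ for large $t$. Since $\Pi_j$ has bounded first and second derivatives, $\|P(x,\cdot)-e\|_{H^1}\le C$ independently of $\eps$, and we can arrange that $\|P(x,\cdot)-m^*_x\|_{H^1}<2\eps$ on each $K_j$. Letting $\eps\to0$, we obtain maps $P_k$ with
\begin{equation}\label{Pk}
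\int_{\partial D}\|P_k(x,\cdot)-m_x^*\|_{H^1(0,\infty)}^2\dd\HH(x)\to0 .
\end{equation}

\emph{Step 2: The limit $R\to\infty$ for fixed $P$.} Let $m(y):=P(y/R,d(y))$. The fields $\chi m$ are bounded in $X(B_2(y))$, uniformly in $y$ and $R\ge1$, and equal $e$ where $d$ is large. By (T1), $T(\chi m)$ is uniformly bounded in $L^2(B_1(y))$, and is $O(1/d)$ where $d$ is large.

At a regular point $x$, the convergence of $d$ gives $(\chi m)(Rx+\cdot)\to\chi P(x,\cdot)$ in $X_{loc}$. It also gives convergence of $(1_\Omega\nabla m)(Rx+\cdot)$ in $L^2_{loc}$ to the gradient of the profile $P(x,\cdot)$ on $\mathbb H_x$. By (T2), $T(\chi m)(Rx+\cdot)\to T(\chi P(x,\cdot))$ in $L^2_{loc}$. The same statements hold for the constant map $e$.

Now
\[
E(m)-E(e)=U(m)+\frac12\int_\Omega\chi(m-e)\cdot T\big(\chi(m+e)\big),
\]
and Lemma \ref{l:unfold} applies to this integrand. It also applies to the integrand of $\Phi_R(m)$, formed with the field $T(\chi m)$. This proves \eqref{test1} with $P(x,\cdot)$ and its stray field in place of $m_x^*$ and $g_x$. The corresponding version of \eqref{test2} follows by dominated convergence.

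\emph{Step 3: Conclusion.} By \eqref{Pk} and (T3), the limits found in Step 2 for $P=P_k$ converge, as $k\to\infty$, to those in the statement. It remains to take $m_R^\sharp(y):=P_{k(R)}(y/R,d(y))$ with $k(R)\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Let $E(m_R)\le\min E+o(R)$ and $v_R:=m_R-m_R^\sharp$. Expanding $S$ around $m_R^\sharp$, we get
\begin{equation}\label{split}
o(R)\ge E(m_R)-E(m_R^\sharp)=\Phi_R(m_R)-\Phi_R(m_R^\sharp)+\frac12\int_\Omega\chi v_R\cdot T(\chi v_R).
\end{equation}
Take any sequence $R\to\infty$. Pass to a subsequence along which the integrand in \eqref{test2} tends to zero for a.e.\ $x$ and all $\rho$. By \eqref{unfold}, $R^{-1}\Phi_R(m_R)=\int_{\partial D}Z_R\dd\HH$, where
\[
Z_R(x):=\frac12\int_{\Omega-Rx}\Big(|\nabla m_R|^2+h\big|m_R-e+h^{-1}\chi g_R\big|^2\Big)(Rx+y)\;\omega_{R,x}(y)\dd y\ge0 .
\]

\emph{Step 1: Lower bound.} Fix a regular point $x$ at which the above convergence holds. Consider any further subsequence along which $Z_R(x)$ has a finite limit. By \eqref{weight}, the maps $m_R(Rx+\cdot)$ are bounded in $H^1(K)$ for every $K\Subset\mathbb H_x$. Let $m_\infty$ be a weak limit point. It is $\Sp$-valued, and by lower semicontinuity
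\begin{equation}\label{lsc}
\lim Z_R(x)\ge\int_\R\Big(\Phi_x\big(m_\infty(s,\cdot)\big)+\frac12\int_0^\infty|\partial_sm_\infty|^2\dd t\Big)\frac{\exp(-s^2)}{\sqrt\pi}\dd s\ge\Phi_x(m_x^*).
\end{equation}
For the last inequality, note that $m_\infty(s,\cdot)-e\in H^1(0,\infty)$ for a.e.\ $s$, because the middle expression is finite and $g_x\in L^2$. So Lemma \ref{l:Q} applies to these slices.

Thus $\liminf Z_R(x)\ge\Phi_x(m_x^*)$ for a.e.\ $x$. Fatou's lemma and \eqref{test1} give $\Phi_R(m_R)\ge\Phi_R(m_R^\sharp)-o(R)$. Since the last term in \eqref{split} is nonnegative, we conclude that
\begin{equation}\label{both}
\Phi_R(m_R)-\Phi_R(m_R^\sharp)=o(R),\qquad\int_\Omega\chi v_R\cdot T(\chi v_R)=o(R).
\end{equation}
Hence $E(m_R)=E(m_R^\sharp)+o(R)$. As the initial sequence was arbitrary, \eqref{fixedlim} follows from \eqref{test1}.

\emph{Step 2: Structure of the blow-up limits.} The negative part of $Z_R(x)-\Phi_x(m_x^*)$ is bounded and tends to zero a.e. By \eqref{both}, the integral of this function over $\partial D$ tends to zero. So it tends to zero in $L^1(\partial D)$, and a.e.\ along a subsequence. For a.e.\ $x$ and every limit point $m_\infty$, equality then holds throughout \eqref{lsc}. Consequently $m_\infty$ is independent of $s$ and minimizes $\Phi_x$. Since no energy is lost in the limit, the convergence to $m_\infty$ is strong in $H^1(K)$ for all $K\Subset\mathbb H_x$.

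\emph{Step 3: Identification of the limits.} Let $v:=m_\infty-m_x^*$, so that $Q(v)=0$ by \eqref{ident}. We claim that $T(\chi v)=0$. Then $m_\infty\in\mathcal M_x$ by \eqref{ident}, and \eqref{profile} follows.

In the reduced model, suppose $v\neq0$. Lemma \ref{l:Q} gives $e\cdot\tau=0$ and $v=\psi c$ with $\psi>0$. From $|m_\infty|=1$ we get $2c\cdot m_x^*+|c|^2\psi=0$. Since $\psi$ and $m_x^*-e$ belong to $L^2(0,\infty)$, this forces $c\cdot e=0$. So $c$ is parallel to $\tau$, and the claim follows from (T3).

In the full model $T$ is the restriction of an orthogonal projection. Hence \eqref{both} gives $\|T(\chi v_R)\|_{L^2(\R^2)}^2=o(R)$. By Fubini's theorem and \eqref{ahl},
\[
\int_{\partial D}\|T(\chi v_R)(Rx+\cdot)\|_{L^2(B_\rho)}^2\dd\HH(x)\le\frac{C\rho}R\|T(\chi v_R)\|_{L^2(\R^2)}^2\to0 .
\]
We may assume that the subsequence in Step 2 was chosen so that the integrand tends to zero for a.e.\ $x$ and all $\rho$. On the other hand, $(\chi v_R)(Rx+\cdot)\to\chi v$ boundedly and in $L^2_{loc}(\R^2)$. The claim now follows from (T2).
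\end{proof}

\section{Proof of Theorem \ref{t:thin}}
\label{s:thin}

In this section constants do not depend on $\delta$, $h$ or $R$. For a compactly supported planar field $f\in L^2(\R^2;\R^2)$ and $r>0$, let $k_r(x,y):=(\sqrt\pi\,r)^{-1}\exp(-|x-y|^2/r^2)$ and
\[
A_r(f):=\iint k_r(x,y)\,\nabla\cdot f(x)\,\nabla\cdot f(y)=\sqrt\pi\,r\int_{\R^2}\exp\big(-r^2|\xi|^2/4\big)\,|\xi\cdot\hat f|^2\frac{\mathrm d\xi}{(2\pi)^2}.
\]
This quantity measures the magnetic charges at scale $r$. Its square root is a seminorm of the distribution $\nabla\cdot f$, and
\begin{equation}\label{Abounds}
A_r(f)\le Cr\|\nabla\cdot f\|_2^2,\qquad A_r(f)\le Cr^{-1}\|f\|_2^2 .
\end{equation}
The first lemma reduces both models to the same expression.

\begin{lemma}\label{l:S0}
Let $S_0(m):=\frac\delta{4\pi}\int_\delta^\infty A_r(\chi\bar m)\frac{\mathrm dr}r$. Then $S(m)\ge S_0(m)$ for every admissible $m$. If $m$ is in-plane and independent of $z$, then also
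\[
S(m)\le S_0(m)+C\delta\big(R+\delta\|\nabla m\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Let $f=\chi\bar m$. For a function $\kappa$ on $(0,\infty)$ write
\[
[\kappa]:=\frac\delta4\int_{\R^2}\kappa(\delta|\xi|)\frac{|\xi\cdot\hat f|^2}{|\xi|}\frac{\mathrm d\xi}{(2\pi)^2}.
\]
Integration in $r$ gives $S_0=[\kappa_0]$ with $\kappa_0(\rho)=\erfc(\rho/2)$.

In the reduced model $S=[1]$. Both claims follow from $0\le1-\kappa_0(\rho)\le C\rho$ and $\|\nabla\cdot f\|_2^2\le C(\|\nabla m\|_2^2+R/\delta)$.

In the full model, $\delta S(m)\ge\int_{\R^3}(m\cdot\nabla u-\frac12|\nabla u|^2)$ for every test potential $u$. Take $\hat u(\xi,z)=c(\xi)\exp(-|\xi|\dist(z,I))$, which is constant in $z$ inside the film. For each $\xi$, the integral of $|\nabla u|^2$ in $z$ equals $|c|^2(\delta|\xi|^2+2|\xi|)$. Optimizing in $c(\xi)$ gives $S\ge[\kappa_1]$ with $\kappa_1(\rho)=(1+\rho/2)^{-1}$. Since $\erfc$ is log-concave, $\kappa_0(\rho)\le\exp(-\rho/\sqrt\pi)\le\kappa_1(\rho)$, and the lower bound follows.

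If $m$ is in-plane and independent of $z$, solving for $u$ gives $S=[\kappa_2]$ with
\[
\kappa_2(\rho)=\int_0^1\!\!\int_0^1\exp(-\rho|z-z'|)\dd z\dd z'\le\min\{1,2/\rho\}.
\]
Thus $\kappa_2-\kappa_0\le C\rho/(1+\rho^2)$. With $f_1:=\eta(d/\delta)m$ we get
\[
S-S_0\le C\delta^2\int\frac{|\xi\cdot\hat f|^2}{1+\delta^2|\xi|^2}\dd\xi\le C\delta^2\|\nabla\cdot f_1\|_2^2+C\|f-f_1\|_2^2,
\]
and \eqref{ahl} completes the proof.
\end{proof}

The second lemma shows that each intermediate scale sees only the edge charge.

\begin{lemma}\label{l:scale}
There is a bounded nondecreasing function $\varpi$, depending only on $D$, with $\varpi(0+)=0$ and the following property. For every admissible $m$ and $r\ge\delta$, with $\Lambda:=r\|\nabla m\|_2^2/R$,
\begin{equation}\label{scale}
\Big|A_r(\chi\bar m)-\int_{\partial\Omega}(\bar m\cdot n)^2\dd\HH\Big|\le CR\Big(\varpi(r/R)+\sqrt{\delta/r}+\sqrt\Lambda+\Lambda\Big).
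\end{equation}
In particular, $A_r(\chi e)\le CR$ for $r\ge\delta$. If $\partial D$ is piecewise $C^{1,\alpha}$, then $\varpi(\rho)\le C\rho^{\alpha'}$ for some $\alpha'>0$.
\end{lemma}

\begin{proof}
Let $q:=\bar m\cdot n$ on $\partial\Omega$, so that $|q|\le1$. We decompose
\[
\nabla\cdot(\chi\bar m)=q\,\HH|_{\partial\Omega}+1_\Omega\nabla\cdot\bar m+\nabla\cdot\big((\chi-1_\Omega)\bar m\big).
\]
As in \eqref{Abounds}, the squared seminorms of the last two terms are at most $CR\Lambda$ and $CR\delta/r$. That of the first term is
\[
B:=\iint k_r(x,y)q(x)q(y)=\int q(x)^2\Big(\int k_r(x,y)\dd\HH(y)\Big)\dd\HH(x)-\frac12\iint k_r(x,y)\big(q(x)-q(y)\big)^2,
\]
where all integrals are over $\partial\Omega$. By \eqref{ahl} we have $\int k_r\dd\HH(y)\le C$, and so $B\le CR$. The triangle inequality gives $|A_r(\chi\bar m)-B|\le CR(\sqrt{\delta/r}+\sqrt\Lambda+\Lambda)$.

Next, $(q(x)-q(y))^2\le2|\bar m(x)-\bar m(y)|^2+2|n(x)-n(y)|^2$. Since $k_r\le Cr|x-y|^{-2}$, the scale-invariant trace inequality $[\bar m]_{H^{1/2}(\partial\Omega)}\le C\|\nabla\bar m\|_2$ yields
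\[
\iint k_r|\bar m(x)-\bar m(y)|^2\le CR\Lambda .
\]
After rescaling, \eqref{scale} follows with
\[
\varpi(\rho):=\sup_{r\le\rho}\int_{\partial D}\bigg(\Big|\int_{\partial D}k_r(x,y)\dd\HH(y)-1\Big|+\int_{\partial D}k_r(x,y)|n(x)-n(y)|^2\dd\HH(y)\bigg)\dd\HH(x).
\]
The integrand is bounded, and it tends to zero with $r$ at every regular point. Hence $\varpi(0+)=0$. If $\partial D$ is piecewise $C^{1,\alpha}$ with $\alpha\le1$, the integrand is $O(r^\alpha)$ outside the $\sqrt r$-neighborhood of the corners. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thin}]
Under \eqref{thin} we have $\delta=o(N)$, $\delta=o(\ell)$ and $N=(1+o(1))\,\delta\ln(\ell/\delta)$. From \eqref{ellN} it follows that
\begin{equation}\label{cases}
\ell\sqrt h\to1\quad\text{if }\gamma<\infty,\qquad\qquad \ell^{-1}+h\ell\le C(\sqrt h+\delta)=o(N)\quad\text{if }\gamma=\infty .
\end{equation}

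\emph{Step 1: Separation of scales.} Write $S_0=S_1+S_2$, where $S_1\ge0$ collects the scales $\delta<r<\ell$ and $S_2$ the scales $r>\ell$. Integrating \eqref{scale} against $\mathrm dr/r$ and using $\varpi(\ell/R)\to0$, we find that
\begin{equation}\label{S1}
S_1(m)=\frac N{4\pi}\int_{\partial\Omega}(\bar m\cdot n)^2\dd\HH+o(RN)\qquad\text{whenever }\|\nabla m\|_2^2\le CR/\ell .
\end{equation}
For $r>\ell$ we expand $A_r(\chi\bar m)$ around $\chi e$. By \eqref{Abounds} and $A_r(\chi e)\le CR$, the quadratic term lies between $0$ and $C\|m-e\|_2^2/r$, and the cross term is at most $C\sqrt{R/r}\,\|m-e\|_2$ in absolute value. Therefore
\begin{equation}\label{S2}
-C\delta\sqrt{R/\ell}\,\|m-e\|_2\le S_2(m)-S_2(e)\le C\delta\sqrt{R/\ell}\,\|m-e\|_2+C\frac\delta\ell\|m-e\|_2^2 .
\end{equation}

\emph{Step 2: Upper bound.} For $\gamma=0$ it suffices to test with $m=e$. Let $\gamma>0$, and let $\vartheta:\R^2\to[-\pi,\pi]$ be Lipschitz. Define $m$ to be $e$ rotated in the plane by the angle
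\[
\theta(y):=4\arctan\Big(\exp(-d(y)/\ell)\,\tan\frac{\vartheta(y/R)}4\Big).
\]
Its trace is $\mu(\cdot/R)$, where $\mu$ is $e$ rotated by $\vartheta$. We have $|m-e|=2|\sin(\theta/2)|$ and $\partial\theta/\partial d=-2\ell^{-1}\sin(\theta/2)$. Hence
\[
|\nabla m|\le\ell^{-1}|m-e|+CR^{-1}\exp(-d/\ell).
\]
For fixed $\vartheta$, the integral of $4\sin^2(\theta/2)$ over $d/\ell\in(0,\infty)$ equals $4(1-\cos(\vartheta/2))=\Psi(\mu)$. Lemma \ref{l:unfold}, applied on the domain $(R/\ell)D$, now gives
\[
\|m-e\|_2^2=R\ell\Big(\int_{\partial D}\Psi(\mu)\dd\HH+o(1)\Big),\qquad\|\nabla m\|_2^2\le\frac R\ell\Big(\int_{\partial D}\Psi(\mu)\dd\HH+o(1)\Big).
\]
By \eqref{cases}, $U(m)\le RN\big(\gamma^{-1}\int_{\partial D}\Psi(\mu)\dd\HH+o(1)\big)$. The errors in Lemma \ref{l:S0} and in \eqref{S2} are $O(\delta R)=o(RN)$. With \eqref{S1} for $m$ and for $e$, we obtain
\[
\limsup\frac{\min E-E(e)}{RN}\le\int_{\partial D}F_\gamma(\mu,n)\dd\HH .
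\]
Choosing $\vartheta$ so that $\mu$ approximates $\mu_n$ in $L^1(\partial D)$ proves the upper bound in \eqref{thinlim}.

\emph{Step 3: A priori estimate.} Let $E(m)\le\min E+o(RN)$. Since $h\ell\ge\delta$, the left side of \eqref{S2} is at least $-C\sqrt{\delta RU(m)}$. Lemma \ref{l:S0} and \eqref{S1} for $e$ give
\[
o(RN)\ge E(m)-E(e)\ge U(m)+S_1(m)-\frac N{4\pi}\int_{\partial\Omega}(e\cdot n)^2\dd\HH-C\sqrt{\delta RU(m)}-o(RN).
\]
As $S_1\ge0$, this implies $U(m)\le CRN$, so the square root is $o(RN)$. For $\gamma=\infty$, dropping $U(m)+S_1(m)$ already gives the lower bound in \eqref{thinlim}.

From now on let $\gamma<\infty$. Then $U(m)\le CR\sqrt h\le CR/\ell$, so \eqref{S1} applies to $m$ and
\begin{equation}\label{lower}
E(m)-E(e)\ge U(m)+\frac N{4\pi}\int_{\partial\Omega}\big((\bar m\cdot n)^2-(e\cdot n)^2\big)\dd\HH-o(RN).
\end{equation}

\emph{Step 4: Lower bound.} On the sphere, $\Psi(m)=4(1-\cos(\theta/2))$, where $\theta\in[0,\pi]$ is the angle between $m$ and $e$. Thus $|\nabla\Psi(m)|\le|m-e||\nabla m|$ and $\Psi(m)\le|m-e|^2\le4$. For $\Xi\in C^1(\R^2;\R^2)$ with $|\Xi|\le1$, integration by parts gives
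\[
\frac{U(m)}{\sqrt h}\ge-\int_\Omega\Xi(y/R)\cdot\nabla\Psi(m)\ge\int_{\partial\Omega}\Psi(m)\dd\HH-4R\int_{\partial D}(1-\Xi\cdot n)\dd\HH-\frac{C_\Xi}R\|m-e\|_2^2 .
\]
The last term is at most $C_\Xi\,h^{-1/2}=o(R)$, after enlarging $C_\Xi$. The integral of $1-\Xi\cdot n$ can be made arbitrarily small by the choice of $\Xi$. Using also the convexity of $\Psi$ to average in $z$, we get
\begin{equation}\label{MM}
\int_{\partial\Omega}\Psi(\bar m)\dd\HH\le\frac{U(m)}{\sqrt h}+o(R).
\end{equation}

If $\gamma=0$, the right side of \eqref{MM} is $o(R)$. Since $\Psi(\mu)\ge1-\mu\cdot e\ge\frac12|\mu-e|^2$ for $|\mu|\le1$, we have $\bar m(R\,\cdot)\to e$ in $L^2(\partial D)$. Then \eqref{lower} gives $E(m)-E(e)\ge-o(RN)$, as required.

If $0<\gamma<\infty$, then \eqref{lower} and \eqref{MM} give
\[
\frac{E(m)-E(e)}{RN}\ge\int_{\partial D}F_\gamma\big(\bar m(Rx),n(x)\big)\dd\HH(x)-o(1).
\]
Together with Step 2 this proves \eqref{thinlim}. It also shows that the nonnegative function $F_\gamma(\bar m(R\,\cdot),n)-f_\gamma(n)$ tends to zero in $L^1(\partial D)$. Every subsequence therefore has a further one along which, for a.e.\ $x$, all limit points of $\bar m(Rx)$ minimize $F_\gamma(\cdot,n(x))$. These minimizers have normal component $q_n$, and equal $\mu_n$ if $n\ne\pm e$. The convergence of the traces follows by dominated convergence.
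\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lms}]
We apply Lemma \ref{l:S0} to $m=e$. For $\delta<r<R$ we use \eqref{scale} with $\varpi(\rho)\le C\rho^{\alpha'}$. For $r>R$ we use $A_r(\chi e)\le CR^2/r$ from \eqref{Abounds}. This gives
\[
E(e)=\frac{\delta R}{4\pi}\ln\frac R\delta\int_{\partial D}(e\cdot n)^2\dd\HH+O(\delta R).
\]
Under \eqref{LMS} we have $\delta\ln(R/\delta)=\lambda+\lambda/L_\eps+O(\delta)$, $L_\eps\delta\to0$ and $L_\eps N\to2\lambda$. It remains to add \eqref{thinlim} with $\gamma=2\lambda/\sqrt\beta$.
\end{proof}

\section{Proof of Theorem \ref{t:unif}}
\label{s:unif}

Let $\Theta(\delta,h,R):=(\min E-E(e))/(RN)\le0$. Consider any sequence $(\delta_k,h_k,R_k)$ with $\delta_k\le\delta_0$ and $R_k/\ell_k\to\infty$. By Theorem \ref{t:fixed} we can choose $R_k'\ge R_k$ such that
\[
\Big|\Theta(\delta_k,h_k,R_k')-\frac1{N_k}\int_{\partial D}\sigma_{\delta_k,h_k}(n)\dd\HH\Big|\le\frac1k .
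\]
It therefore suffices to show that $\Theta(\delta_k,h_k,R_k)$ and $\Theta(\delta_k,h_k,R_k')$ have a common finite limit along a subsequence. After passing to a subsequence, we are in one of three cases.

\medskip\noindent\emph{Case 1: $\ell_k/\delta_k\to\infty$.} We may assume that $N_k/\sqrt{h_k}\to\gamma\in[0,\infty]$. Both sequences then satisfy \eqref{thin}, and by Theorem \ref{t:thin} both converge to $\int_{\partial D}f_\gamma(n)\dd\HH$.

\medskip\noindent\emph{Case 2: $h_k\to\infty$.} Since $T\ge0$, every admissible $m$ satisfies
\[
E(m)-E(e)\ge\frac h2\|m-e\|_2^2-\|m-e\|_2\|T(\chi e)\|_{L^2(\Omega)}\ge-\frac1{2h}\|T(\chi e)\|_{L^2(\Omega)}^2 .
\]
The field $T(\chi e)$ is invariant under a simultaneous dilation of $\Omega$ and $\delta$. Rescaling to $\delta=1$ and using (T1) and \eqref{ahl}, we get $\|T(\chi e)\|_{L^2(\Omega)}^2\le C\delta R$ for $R\ge\delta$. As $N\ge\delta\ln2$, both sequences are $O(1/h_k)$ and tend to zero.

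\medskip\noindent\emph{Case 3: $\ell_k/\delta_k$ and $h_k$ are bounded.} Then \eqref{ellN} shows that $h_k$ and $\delta_k$ are bounded away from zero. Since $\delta_k\le\delta_0$, we may assume that both converge to positive limits. Let $\tilde S$ be the stray field energy for thickness one on $\rho D$, where $\rho=R/\delta$. Dividing all lengths by $\delta$ gives
\[
\frac{\min E-E(e)}\rho=G_\rho(h\delta^2,\delta^2),
\]
where
\[
G_\rho(c_1,c_2):=\frac1\rho\min_m\bigg[\frac12\int_{\rho D}\big(|\nabla m|^2+c_1|m-e|^2\big)+c_2\big(\tilde S(m)-\tilde S(e)\big)\bigg].
\]
Each $G_\rho$ is a finite concave function on $(0,\infty)^2$, being a minimum of affine functions. By Theorem \ref{t:fixed}, $G_\rho$ converges pointwise to a finite limit as $\rho\to\infty$. Finite concave functions that converge pointwise to a finite limit on an open convex set converge locally uniformly \cite[Theorem 10.8]{rock}. Since $\Theta=G_{R/\delta}(h\delta^2,\delta^2)/(\delta N)$, the two sequences again have the same limit. This completes the proof. \qed

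\end{document}
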